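\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cnn}{\C^{n\times n}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mJ}{\mathbf{J}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mN}{\mathbf{N}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mT}{\mathbf{T}}
\newcommand{\mV}{\mathbf{V}}
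\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\tR}{\widetilde{\mathbf{R}}}
\newcommand{\hA}{\widehat{\mathbf{A}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mHC}{m_{HC}}

\begin{document}

\title{Short-time decay in semi-dissipative Hamiltonian ODEs and DAEs:\\ a proof by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The propagator norm of a linear semi-dissipative Hamiltonian ordinary or differential-algebraic equation with hypocoercivity index $m$ is known to equal $1-ct^{2m+1}+\bigO(t^{2m+2})$ for small $t$. A short, self-contained proof is given. One rescaling of the initial value yields the exponent, the constant and the remainder together. The staircase form that reduces the differential-algebraic case to the ordinary one is read off from two subspaces.
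\end{abstract}

\section{Introduction}\label{sec:intro}

A system can lose energy from every state even though only some of its variables are damped. The loss then sets in slowly, at a rate that depends on how the damped and undamped variables are coupled. We study this effect for ordinary differential equations (ODEs)
\begin{equation}\label{ODE}
 \dot x(t)=\mA x(t),\qquad t\ge0,
\end{equation}
and for differential-algebraic equations (DAEs)
\begin{equation}\label{DAE}
 \mE\dot x(t)=\mA x(t),\qquad t\ge0.
\end{equation}
Both are assumed to be \emph{semi-dissipative Hamiltonian}, which means that the matrices in $\Cnn$ satisfy
\[
 \mA=\mJ-\mR,\qquad \mJ=-\mJ^H,\qquad \mR=\mR^H\ge0,\qquad \mE=\mE^H\ge0 .
\]

Throughout, $\mC:=\mR^{1/2}$, so that $\ker\mC=\ker\mR$. The Euclidean and spectral norms are written $\|\cdot\|$, and $\|x\|_\mE^2:=x^H\mE x$. For subspaces $\mathcal V\subset\mathcal U$ we put $\mathcal U\ominus\mathcal V:=\mathcal U\cap\mathcal V^\perp$. Solutions are continuously differentiable functions, and the \emph{propagator norm} of~\eqref{DAE} is
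\[
 \|S(t)\|_\mE:=\sup\{\|x(t)\|_\mE:\ x\text{ solves \eqref{DAE}},\ \|x(0)\|_\mE=1\}.
\]

\begin{definition}[\cite{AAC18,AAM}]\label{def:ODE}
The \emph{hypocoercivity index (HC-index)} $\mHC$ of $\mA$ is the least $m\in\N_0$ for which $\mT_m:=\sum_{j=0}^m\mJ^j\mR(\mJ^H)^j$ is positive definite. It is $\infty$ if there is no such $m$.
\end{definition}

Achleitner, Arnold and Mehrmann~\cite{AAM} extended this index to DAEs and proved that it is characterized by the expansion
\begin{equation}\label{law}
 \|S(t)\|_\mE=1-ct^{2\mHC+1}+\bigO(t^{2\mHC+2})\qquad\text{as }t\to0+,\quad c>0 .
\end{equation}
This result, \cite[Proposition~3]{AAM}, is the theorem reproved here. The original proof reduces~\eqref{DAE} to an ODE by two matrix algorithms and a block elimination. It then quotes the case $\mE=\mI$ from Achleitner, Arnold and Carlen~\cite{AAC23}, where most of the difficulty lies. That paper uses the analyticity of the propagator norm, a lower bound, and an upper bound that needs case distinctions; it also determines $c$. An extension to bounded operators is given in~\cite{AAMN}.

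The simplest earlier proof of the ODE case that we know is due to Arnold, Egger, Mehrmann and Nigsch~\cite[\S3]{AEMN}. It establishes matching lower and upper bounds by means of four lemmas, which include an induction for almost maximizing vectors and a minimization based on the inverse Hilbert matrix. The remainder in~\eqref{law} is obtained in a further step. That proof also covers bounded operators on Hilbert spaces, with a weaker remainder, whereas ours is finite-dimensional, like the theorem in~\cite{AAM}.

Our main tool is borrowed from control theory. The energy lost up to time $t$ is given by a Gramian, and a Gramian can be made nondegenerate as $t\to0$ by weighting the layers of the Kalman filtration with powers of $t$. This is the idea behind Seidman's asymptotics for the cost of fast controls~\cite{Se88}, and behind the dilations used for Kolmogorov operators~\cite{LP94}. The Gramian formulation of hypocoercivity and its link with control cost also appear in~\cite{RG26}. We claim neither the theorem nor the weighting as new. The contribution is the following short route to~\eqref{law}, which uses no result from these papers.
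\begin{itemize}
\item For ODEs, the rescaling turns $2t^{2\mHC+1}/(1-\|e^{t\mA}\|^2)$ into the maximum of a quotient whose denominator stays away from zero. This gives~\eqref{law} in one step, without separate bounds, induction or eigenvalue perturbation theory.
\item The known value of $c$ follows from the orthogonality of one Legendre polynomial.
\item For DAEs, the staircase form is obtained by naming its five subspaces. The index and the constant are then expressed directly through the solutions of~\eqref{DAE}.
\end{itemize}

Section~\ref{sec:ODE} treats ODEs. Section~\ref{sec:DAE} treats DAEs and contains the main result, Theorem~\ref{thm:DAE}. Two examples follow in Section~\ref{sec:examples}.

\section{Semi-dissipative ODE systems}\label{sec:ODE}

\subsection{The HC-index and a chain of kernels}

Consider the subspaces $\C^n=\cK_0\supset\cK_1\supset\cdots$ given by
\[
 \cK_j:=\{x\in\C^n:\ \mC\mA^ix=0\text{ for }0\le i<j\}.
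\]

\begin{lemma}\label{lem:chain}
The HC-index of $\mA$ is the supremum of all $j$ with $\cK_j\ne\{0\}$.
\end{lemma}
\begin{proof}
The matrices $\mA$ and $\mJ$ agree on $\ker\mC$. So if one of the sequences $(\mA^ix)_{i<j}$ and $(\mJ^ix)_{i<j}$ stays in $\ker\mC$, the two coincide. Hence $\cK_j$ is unchanged when $\mA$ is replaced by $\mJ$. Since $x^H\mT_mx=\sum_{i=0}^m\|\mC\mJ^ix\|^2$, we get $\ker\mT_m=\cK_{m+1}$.
\end{proof}

If $m=\mHC$ is finite, we therefore have the orthogonal decomposition
\begin{equation}\label{layers}
 \C^n=\cH_0\oplus\cdots\oplus\cH_m,\qquad \cH_j:=\cK_j\ominus\cK_{j+1},\qquad \cH_m=\cK_m\ne\{0\}.
\end{equation}
The component of $u\in\C^n$ in $\cH_j$ is denoted by $u_j=\Pi_ju$.

\subsection{Short-time decay}

Integrating $\frac{\mathrm d}{\mathrm ds}\|e^{s\mA}x\|^2=-2\|\mC e^{s\mA}x\|^2$ and substituting $s=t\tau$ gives the energy identity
\begin{equation}\label{energy}
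 \|x\|^2-\|e^{t\mA}x\|^2=2t\int_0^1\|\mC e^{t\tau\mA}x\|^2\dd\tau .
\end{equation}

\begin{theorem}\label{thm:ODE}
Let $\mA$ be semi-dissipative with HC-index $m$.
\begin{enumerate}[(i)]
\item If $m<\infty$, then $\|e^{t\mA}\|=1-ct^{2m+1}+\bigO(t^{2m+2})$ as $t\to0+$, for some $c>0$.
\item If $m=\infty$, then $\mA$ has an eigenvalue on the imaginary axis and $\|e^{t\mA}\|=1$ for all $t\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) To $u\in\C^n$ we associate the vector-valued polynomial
\[
 p_u(\tau):=\sum_{j=0}^m\frac{\tau^j}{j!}\,\mC\mA^ju_j,
 \qquad\text{with}\quad \|p_u\|_{L^2}^2:=\int_0^1\|p_u(\tau)\|^2\dd\tau .
\]
If $p_u=0$, then each $u_j$ lies in $\cH_j\cap\cK_{j+1}=\{0\}$. Hence $\|p_u\|_{L^2}$ has a positive minimum on the unit sphere $\|u\|=1$.

For $0<t\le1$ and $\|u\|=1$, take the initial value
\begin{equation}\label{scaling}
 x:=\sum_{j=0}^m t^{m-j}u_j .
\end{equation}
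Every nonzero vector is a multiple of such an $x$. Because $u_j\in\cK_j$, the power series of $\mC e^{t\tau\mA}u_j$ starts with the term $(t\tau)^j\mC\mA^ju_j/j!$. Consequently
\[
 \mC e^{t\tau\mA}x=t^m\big(p_u(\tau)+\bigO(t)\big),\qquad \|x\|^2=\|u_m\|^2+\bigO(t^2),
\]
uniformly in $u$ and in $\tau\in[0,1]$. By~\eqref{energy},
\begin{equation}\label{loss}
 \|x\|^2-\|e^{t\mA}x\|^2=2t^{2m+1}\big(\|p_u\|_{L^2}^2+\bigO(t)\big),
\end{equation}
which is positive for small $t$. Now $1-\|e^{t\mA}\|^2$ is the minimum of the left side divided by $\|x\|^2$. Taking reciprocals, we find
\begin{equation}\label{quotient}
 \frac{2t^{2m+1}}{1-\|e^{t\mA}\|^2}
 =\max_{\|u\|=1}\frac{\|u_m\|^2+\bigO(t^2)}{\|p_u\|_{L^2}^2+\bigO(t)}
 =\frac1c+\bigO(t),
 \qquad\text{where}\quad
 \frac1c:=\max_{\|u\|=1}\frac{\|u_m\|^2}{\|p_u\|_{L^2}^2}.
\end{equation}
The second equality holds because $\|p_u\|_{L^2}$ is bounded away from zero, and $1/c>0$ because $\cH_m\neq\{0\}$. Thus $\|e^{t\mA}\|^2=1-2ct^{2m+1}+\bigO(t^{2m+2})$, and the claim follows by taking the square root.

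(ii) By Lemma~\ref{lem:chain} and finite dimensionality, $\bigcap_j\cK_j\ne\{0\}$. This space is $\mA$-invariant and lies in $\ker\mR$, so it contains an eigenvector $v$ of $\mA$ with $\mA v=\mJ v$. Its eigenvalue is imaginary, whence $\|e^{t\mA}v\|=\|v\|$. On the other hand, $\|e^{t\mA}\|\le1$ by~\eqref{energy}.
\end{proof}

\subsection{The value of the constant}

The expansion~\eqref{law} does not depend on this subsection, which recovers the formula for $c$ from~\cite{AAC23}. The minimizer below corresponds to the test vectors used in~\cite{AEMN}.

\begin{proposition}\label{prop:c}
The constant in Theorem~\ref{thm:ODE} is
\[
 c=\gamma_m\min_{v\in\cK_m,\ \|v\|=1}\|\mC\mA^mv\|^2,\qquad \gamma_m:=\frac{(m!)^2}{(2m)!\,(2m+1)!}.
\]
\end{proposition}
\begin{proof}
By~\eqref{quotient} and homogeneity, $c$ is the minimum of $\|p_u\|_{L^2}^2$ subject to $\|u_m\|=1$. Consider the shifted Legendre polynomial
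\[
 \ell(\tau):=\frac1{(2m)!}\,\frac{\mathrm d^m}{\mathrm d\tau^m}\big(\tau^m(\tau-1)^m\big),\qquad \ell^{(m)}=1 .
\]
Integrating by parts $m$ times shows that $\ell$ is orthogonal on $[0,1]$ to all polynomials of lower degree, and that $\int_0^1\ell^2\dd\tau=\frac1{(2m)!}\int_0^1\tau^m(1-\tau)^m\dd\tau=\gamma_m$.

Fix $u_m=v\in\cK_m$. The polynomial $p_u-\ell\,\mC\mA^mv$ has degree less than $m$, so $\|p_u\|_{L^2}^2\ge\gamma_m\|\mC\mA^mv\|^2$. Equality holds for $u_j:=\ell^{(j)}(0)\,\Pi_j\mA^{m-j}v$. Indeed, $\mA^{m-j}v$ lies in $\cK_j$ and $\mC\mA^j$ vanishes on $\cK_{j+1}$, so $\mC\mA^ju_j=\ell^{(j)}(0)\,\mC\mA^mv$ and $p_u=\ell\,\mC\mA^mv$.
\end{proof}

\begin{remark}
The spaces $\cH_j$ are the stairs of the form for $(\mJ,\mR)$ in~\cite[Lemma~1]{AAM}. The matrix $\mR$ is definite on $\cH_0$ and zero on the other layers. By the proof of Lemma~\ref{lem:chain}, $\cK_{j+1}=\{x\in\ker\mR:\mJ x\in\cK_j\}$. So for $j\ge1$ the matrix $\mJ$ maps $\cH_j$ into $\cK_{j-1}$, and $\Pi_{j-1}\mJ$ is injective on $\cH_j$. Being skew-Hermitian, $\mJ$ is therefore block tridiagonal with respect to~\eqref{layers}, with subdiagonal blocks of full row rank. There are $\mHC+1$ stairs, as in~\cite[Lemma~4]{AAM}.
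\end{remark}

\section{Semi-dissipative DAE systems}\label{sec:DAE}

\subsection{Staircase form and underlying ODE}

The HC-index of a DAE is defined through the following form. Splitting $\mA$ into its Hermitian and skew-Hermitian parts turns it into the form of~\cite[Lemma~5]{AAM}.

\begin{lemma}[Staircase form]\label{lem:SF}
There is a unitary matrix $\mP$ such that
\begin{equation}\label{SF}
 \mP\mE\mP^H=\begin{bmatrix}
 \mE_{11}&\mE_{12}&0&0&0\\ \mE_{21}&\mE_{22}&0&0&0\\ 0&0&0&0&0\\ 0&0&0&0&0\\ 0&0&0&0&0
 \end{bmatrix},\qquad
 \mP\mA\mP^H=\begin{bmatrix}
 \mA_{11}&\mA_{12}&\mA_{13}&-\mA_{41}^H&0\\
 \mA_{21}&\mA_{22}&\mA_{23}&0&0\\
 \mA_{31}&\mA_{32}&\mA_{33}&0&0\\
 \mA_{41}&0&0&0&0\\ 0&0&0&0&0
 \end{bmatrix},
\end{equation}
with block sizes $n_1,n_2,n_3,n_4=n_1,n_5\in\N_0$. The leading $2\times2$ block of $\mP\mE\mP^H$ is positive definite, and $\mA_{33}$ and $\mA_{41}$ are invertible.
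\end{lemma}
\begin{proof}
Let $\cN:=\ker\mE$ and $\cZ:=\{z\in\cN:\mA z\perp\cN\}$. For $z\in\cZ$ we have $\|\mC z\|^2=-\operatorname{Re}z^H\mA z=0$, and hence
\begin{equation}\label{skew}
 \mA^Hz=-\mA z\qquad\text{for }z\in\cZ .
\end{equation}
As the columns of $\mP^H$, take orthonormal bases of the mutually orthogonal spaces
\[
 \cX_1:=\mA\cZ,\quad \cX_2:=\cN^\perp\ominus\mA\cZ,\quad \cX_3:=\cN\ominus\cZ,\quad
 \cX_4:=\cZ\ominus(\cZ\cap\ker\mA),\quad \cX_5:=\cZ\cap\ker\mA .
\]
The claims on $\mE$ hold because $\cX_1\oplus\cX_2=\cN^\perp$. The matrix $\mA$ vanishes on $\cX_5$ and maps $\cX_4$ bijectively onto $\cX_1$. This gives the last two block columns, and~\eqref{skew} gives the last two block rows. Finally, let $x\in\cX_3$ with $\mA x\perp\cX_3$. The zero blocks just found show that $\mA x\perp\cZ$ as well. So $x\in\cZ$ and thus $x=0$, which proves that $\mA_{33}$ is invertible.
\end{proof}

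Suppose from now on that the pencil $\lambda\mE-\mA$ is \emph{regular}, that is, its determinant is not identically zero. The roots of the determinant are the \emph{finite eigenvalues}. Regularity forces $n_5=0$. The DAE is said to have \emph{non-trivial dynamics} if $n_2>0$. In that case we take any form~\eqref{SF} and set
\[
 \hA:=\mA_{22}-\mA_{23}\mA_{33}^{-1}\mA_{32},\qquad
 \tA:=\mE_{22}^{-1/2}\hA\,\mE_{22}^{-1/2},\qquad \tR:=-\tfrac12(\tA+\tA^H),
\]
where terms containing empty blocks are omitted.

\begin{lemma}\label{lem:reduction}
There is a matrix $\mV\in\C^{n\times n_2}$ such that the solutions of~\eqref{DAE} are exactly the functions $x(t)=\mV e^{t\tA}w$ with $w\in\C^{n_2}$, and
\begin{equation}\label{isometry}
 \|\mV w\|_\mE=\|w\|,\qquad \|\mC\mV w\|^2=w^H\tR w .
\end{equation}
In particular, $\tA$ is semi-dissipative.
\end{lemma}
\begin{proof}
Put $y=\mP x$. Read in the order $4,3,2,1$, the block rows of~\eqref{DAE} are equivalent to
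\[
 y_1=0,\qquad y_3=-\mA_{33}^{-1}\mA_{32}y_2,\qquad \mE_{22}\dot y_2=\hA y_2,\qquad
 \mA_{41}^Hy_4=\mA_{12}y_2+\mA_{13}y_3-\mE_{12}\dot y_2 .
\]
The third equation says that $\mE_{22}^{1/2}y_2(t)=e^{t\tA}w$ for some $w$. Together with the others, it expresses $x(t)$ as a fixed linear function $\mV$ of this vector. Since $y_1=0$, we have $\|x(t)\|_\mE^2=y_2^H\mE_{22}y_2=\|e^{t\tA}w\|^2$. The value and the derivative of this identity at $t=0$ give~\eqref{isometry}.
\end{proof}

\begin{definition}[{\cite[Definition~5]{AAM}}]
The \emph{HC-index} of a DAE~\eqref{DAE} with regular pencil and non-trivial dynamics is the HC-index of $\tA$.
\end{definition}

\subsection{Short-time decay}

\begin{theorem}\label{thm:DAE}
Let the semi-dissipative Hamiltonian DAE~\eqref{DAE} have a regular pencil and non-trivial dynamics.
\begin{enumerate}[(i)]
\item The HC-index is finite if and only if all finite eigenvalues have negative real part.
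\item The HC-index equals $m\in\N_0$ if and only if, for some $c>0$,
\[
 \|S(t)\|_\mE=1-ct^{2m+1}+\bigO(t^{2m+2})\qquad\text{as }t\to0+ .
\]
\item The HC-index is the highest order to which $\mR x(t)$ vanishes at $t=0$ for a nonzero solution $x$. If it equals $m<\infty$, then
\[
 c=\gamma_m\min\big\{\|\mC x^{(m)}(0)\|^2:\ x\text{ solves \eqref{DAE}},\ \|x(0)\|_\mE=1,\ \mR x^{(j)}(0)=0\text{ for }j<m\big\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduction}, $\|S(t)\|_\mE=\|e^{t\tA}\|$. Theorem~\ref{thm:ODE} thus gives the expansion in~(ii) when the index is $m$. It also shows that every other index, finite or infinite, is incompatible with this expansion. This proves~(ii).

A number $\lambda$ is a finite eigenvalue exactly when~\eqref{DAE} has a nonzero solution $e^{\lambda t}x_0$. Since $\mV$ is injective, this happens exactly when $\lambda$ is an eigenvalue of $\tA$. If the index is finite, then $|e^{\lambda t}|\le\|e^{t\tA}\|<1$ for small $t>0$, so $\operatorname{Re}\lambda<0$. If it is infinite, Theorem~\ref{thm:ODE}(ii) provides an imaginary eigenvalue. This proves~(i).

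For $x(t)=\mV e^{t\tA}w$, \eqref{isometry} gives $\|\mC x^{(j)}(0)\|=\|\tR^{1/2}\tA^jw\|$. Hence~(iii) is Lemma~\ref{lem:chain} and Proposition~\ref{prop:c} applied to $\tA$.
\end{proof}

\begin{remark}
Parts~(i) and~(ii) contain~\cite[Proposition~3]{AAM}, where it is also assumed that the finite eigenvalues have negative real part and that the DAE-index is at most two. Part~(iii) shows that the HC-index does not depend on the choice of the form~\eqref{SF}.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{A damped oscillator}

For $\mA=\left[\begin{smallmatrix}-1&1\\-1&0\end{smallmatrix}\right]$, the layers $\cH_0$ and $\cH_1$ are the two coordinate axes, so $\mHC=1$. If $u=[\alpha,1]^\top$ with $\alpha$ real, then~\eqref{scaling} gives $x=[\alpha t,1]^\top$, and
\[
 \|p_u\|_{L^2}^2=\int_0^1(\alpha+\tau)^2\dd\tau=(\alpha+\tfrac12)^2+\tfrac1{12}.
\]
By~\eqref{loss}, the fixed initial value with $\alpha=0$ loses the energy $\frac23t^3+\bigO(t^4)$. The best choice is $\alpha=-\frac12$, and it gives $\|e^{t\mA}\|^2=1-\frac16t^3+\bigO(t^4)$. Both values agree with the explicit formulas in~\cite[Example~3]{AAM}.

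\subsection{A gas network}

The discretized pipeline model of~\cite[\S4.2]{AAM} is the regular DAE
\[
 \mM_1\dot x_1=-\mG x_2,\qquad \mM_2\dot x_2=\mG^\top x_1-\mD x_2+\mN^\top x_3,\qquad 0=-\mN x_2 .
\]
Its coefficients are real, $\mM_1,\mM_2,\mD$ are symmetric positive definite, and $[\mG^\top,\mN^\top]$ is injective. Here $\cZ=\ker\mE$ and $\cX_2=\{(x_1,x_2,0):\mN x_2=0\}$, so $x_1(0)$ and $x_2(0)\in\ker\mN$ can be prescribed freely. The condition $\mR x(0)=0$ means $x_2(0)=0$. In that case $q:=\dot x_2(0)$ is determined from $x_1(0)$ by
\[
 \mM_2q=\mG^\top x_1(0)+\mN^\top x_3(0),\qquad \mN q=0,
\]
and it vanishes only if $x(0)=0$. Theorem~\ref{thm:DAE}(iii) now gives $\mHC=1$ and $c=\frac1{12}\min q^H\mD q$, where the minimum is taken over $x_1(0)^H\mM_1x_1(0)=1$.

\section{Conclusions}

The short-time decay law for semi-dissipative Hamiltonian ODEs follows from the energy identity and the single substitution~\eqref{scaling}. The consistent states of a DAE are isometric to the states of such an ODE, so the law carries over together with its constant.

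\end{document}
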